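\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Sharp exponents for orthogonal polynomials on the circle]{Sharp exponents for orthogonal polynomials on the circle with BMO, bounded, and Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\|w^{-1}\|_{BMO}\le s$ and $\|w\|_{BMO}\le t$. We prove that the monic polynomials orthogonal on the unit circle with respect to $w$ have Szeg\H{o} asymptotics in $L^{p_0}$, where $p_0-2$ is of order $(st)^{-1/2}$ for small $st$ and of order $(st\log(st))^{-1/3}$ for large $st$. Both orders are optimal. For $1\le w\le T$, the critical exponent $p_T$ is found exactly, and the largest uniform norm of the $n$-th polynomial is comparable to $n^{1/p_T}$. We also find the order of the critical exponent for $A_2$ weights, and extend the weighted $L^p$ and entropy asymptotics to $A_\infty$.

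{\it MSC: 42C05; key words: orthogonal polynomials, Steklov problem, bounded mean oscillation, Muckenhoupt weights.}
\end{abstract}
\maketitle

\section{Introduction}

Let $m$ be the normalized Lebesgue measure on the unit circle $\T$, and let $w\ge0$ satisfy $w,\log w\in L^1=L^1(m)$. We write $\Phi_n(z,w)$ for the monic polynomial of degree $n$ orthogonal to $1,\dots,z^{n-1}$ in $L^2_w=L^2(w\,dm)$, and put
\[
\phi_n=\Phi_n/\|\Phi_n\|_{L^2_w},\qquad \Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)},\qquad \phi_n^*(z)=z^n\overline{\phi_n(1/\bar z)}.
\]
Let $S$ be the outer function with $|S|^{-2}=w$ and $S(0)>0$, and let $\Pi=S/S(0)$. By Szeg\H{o}'s theorem \cite[Chapter 2]{sim},
\begin{equation}\label{sz}
\|\phi_n^*-S\|_{L^2_w}\to0,\qquad \|\Phi_n^*-\Pi\|_{L^2_w}\to 0,\qquad \exp\int\log w\,dm\le\|\Phi_n\|^2_{L^2_w}\le\int w\,dm .
\end{equation}

The problem of Steklov asks how large these polynomials can be in stronger norms. The conditions $w\ge1$ and $\|w\|_q\le C$ with $q<\infty$ still allow $\|\Phi_n\|_\infty$ to be of order $\sqrt n$ \cite{adt}, so they give no uniform $L^p$ bound with $p>2$. Denisov and Rush showed that BMO conditions do give one.

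\begin{theorem}[\cite{dr}]\label{thdr}
If $\|w^{-1}\|_{BMO}\le s$ and $\|w\|_{BMO}\le t$, then $\|\Phi_n^*-\Pi\|_{p_0}\to0$ and $\|\Phi_n\|_\infty\le C(st)n^{1/p_0}$, with
\[
p_0=2+\frac{c}{st\log^2(st)}\quad\text{for large }st,\qquad p_0=\frac{c}{(st)^{1/4}}\quad\text{for small }st.
\]
If $w\ge1$, one can take $p_0=2+c/(t\log t)$ for large $t$ and $p_0=ct^{-1/2}$ for small $t$. If $w\le1$, the same holds with $s$ in place of $t$.
\end{theorem}

For bounded weights, the known estimates are as follows. The upper bounds are due to Nazarov and the lower bounds to Denisov.

\begin{theorem}[\cite{den}]
Let $M_n(T)=\sup_{1\le w\le T}\|\Phi_n\|_\infty$. Then
\begin{align*}
c(T)\,n^{c\,(T-1)}&\le M_n(T)\le C(T)\,n^{C\,(T-1)}, && 1<T\le2,\\
c(T)\,n^{1/2-CT^{-1/4}}&\le M_n(T)\le C(T)\,n^{1/2-cT^{-1}}, && T>2.
\end{align*}
\end{theorem}

Alexis, Aptekarev, and Denisov extended the qualitative part of Theorem \ref{thdr} to the Muckenhoupt class $A_2$. Let $p_{\rm cr}(t)$ be the supremum of those $p$ for which $[w]_{A_2}\le t$ implies $\sup_n\|\phi_n\|_{L^p_w}<\infty$.

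\begin{theorem}[\cite{aad}]
One has $p_{\rm cr}(t)>2$, and $p_{\rm cr}(t)\to\infty$ as $t\to1$. Moreover, $p_{\rm cr}(t)<C(t-1)^{-1/2}$ for $1<t\le2$, and $p_{\rm cr}(t)<2+Ct^{-1/6}$ for $t>2$.
\end{theorem}

These theorems leave open (a) the true order of $p_0$ for BMO weights, (b) the true rate of growth of $M_n(T)$, and (c) the order of $p_{\rm cr}(t)$ and the situation beyond $A_2$. Our main results answer these questions. The first is the optimal form of Theorem \ref{thdr}.

\begin{theorem}\label{th1}
There are absolute constants $C_1,C_2>0$ with the following property. For $s,t>0$, put
\[
\kappa=\begin{cases}(st\log(st))^{-1/3},& st>2,\\ (st)^{-1/2},& st\le2,\end{cases}
\qquad p_0=2+C_1\kappa,\qquad p_1=2+C_2\kappa .
\]
If $\|w^{-1}\|_{BMO}\le s$ and $\|w\|_{BMO}\le t$, then
\begin{equation}\label{pos}
\lim_{n\to\infty}\|\Phi_n^*-\Pi\|_{p_0}=0,\qquad \|\Phi_n\|_{p_0}\le C(\kappa),\qquad \|\Phi_n\|_\infty\le C(\kappa)n^{1/p_0}.
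\end{equation}
On the other hand, some weight with $\|w^{-1}\|_{BMO}\le s$ and $\|w\|_{BMO}\le t$ satisfies
\begin{equation}\label{neg}
\sup_n\|\Phi_n\|_{p_1}=\infty,\qquad \sup_n n^{-1/p_1}\|\Phi_n\|_\infty=\infty .
\end{equation}
\end{theorem}

A lower bound on $w$ removes the logarithm, but an upper bound does not.

\begin{theorem}\label{th2}
Both assertions of Theorem \ref{th1} hold for each of the following classes:
\begin{itemize}
\item $w\ge1$, $\|w\|_{BMO}\le t$, with $\kappa=t^{-1/3}$ for $t>2$ and $\kappa=t^{-1}$ for $t\le2$;
\item $w\le1$, $\|w^{-1}\|_{BMO}\le s$, with $\kappa=(s\log s)^{-1/3}$ for $s>2$ and $\kappa=s^{-1}$ for $s\le2$.
\end{itemize}
\end{theorem}

We do not determine the best constants $C_1,C_2$, which depend on the choice of the norm in BMO. For bounded weights, the exponent can be computed exactly.

\begin{theorem}\label{th3}
For $T>1$, let $p_T=\pi/\gamma_T$, where $\gamma_T$ is the unique root in $(0,\pi/2)$ of
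\begin{equation}\label{gam}
\gamma+\cot\gamma=\frac\pi2\cdot\frac{T+1}{T-1}.
\end{equation}
Then
\[
c(T)n^{1/p_T}\le M_n(T)\le C(T)n^{1/p_T}.
\]
If $1\le w\le T$, then $\|\Phi_n^*-\Pi\|_p\to0$ for all $p<p_T$, and
\begin{equation}\label{weak}
m\{|\Phi_n|>\lambda\}\le C(T)\lambda^{-p_T},\qquad \lambda>0.
\end{equation}
There is a weight $1\le w\le T$ with $\sup_n\|\Phi_n\|_{p_T}=\infty$.
\end{theorem}

{\bf Remark.} Equation \eqref{gam} gives
\begin{equation}\label{pT}
p_T=\frac{\pi^2+o(1)}{T-1}\quad(T\to1),\qquad p_T=2+(4+o(1))\Bigl(\frac{3}{\pi^2T}\Bigr)^{1/3}\quad (T\to\infty).
\end{equation}

\begin{theorem}\label{th4}
For every $w\in A_\infty$ there is $p>2$ such that $\|\phi_n^*-S\|_{L^p_w}\to0$. Moreover,
\[
2+\frac{c}{\sqrt{t-1}}\le p_{\rm cr}(t)\le 2+\frac{C}{\sqrt{t-1}},\qquad t>1.
\]
\end{theorem}

The limit of the polynomial entropy $E(n,w)=\int|\phi_n|^2\log|\phi_n|\,w\,dm$ was found in \cite{dr} for $w,w^{-1}\in{\rm BMO}$ and in \cite{aad} for $w\in A_2$. Theorem \ref{th4} extends these results.

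\begin{corollary}\label{entr}
If $w\in A_\infty$, then $E(n,w)\to-\frac12\int\log w\,dm$.
\end{corollary}

The earlier upper bounds were obtained by inverting an operator in $L^p$. We show instead that the Carath\'eodory function of $|\phi_n|^2w$ takes values in a sector, except in a layer of width $O(1/n)$ near $\T$. The starting point is Khrushchev's formula \cite{kh}. Bessonov and Denisov \cite{bd} combined that formula with an entropy function, and inequality \eqref{in1} below is in the spirit of their estimates. Our examples are built from a truncated Hilbert matrix and are glued by the localization principle of \cite{adt}.

Section 2 contains the proofs of the theorems. Three auxiliary lemmas are placed in the Appendix.\medskip

Throughout, $n\ge1$ and $N=n+1$. The letters $c,C$ denote positive constants, which are absolute unless a dependence is indicated. The symbols $\lesssim,\gtrsim,\sim$ hide absolute constants. For an arc $I$, we denote by $\av g_I$ the mean of $g$ over $I$, and by $\lambda I$ the concentric arc of measure $\min(1,\lambda m(I))$. As usual,
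\[
\|g\|_{BMO}=\sup_I\av{|g-\av g_I|}_I,\qquad [w]_{A_p}=\sup_I\av w_I\av{w^{-1/(p-1)}}_I^{p-1},\qquad A_\infty=\bigcup_{p>1}A_p.
\]
For $z$ in the unit disc $\D$, we put
\[
P_z(\xi)=\frac{1-|z|^2}{|1-\bar z\xi|^2},\qquad dm_z=P_z\,dm,\qquad \av g_z=\int g\,dm_z .
\]
We will often use the elementary inequalities
\begin{equation}\label{cot}
2+\cot\gamma<\pi/\gamma\le2+\pi\cot\gamma,\qquad 0<\gamma<\pi/2 .
\end{equation}

\section{Proofs of main results}

All weights in this section satisfy $\log w\in L^1$ and $w\in L^{1+\epsilon}$ for some $\epsilon>0$. The zeros of $\phi_n$ lie in $\D$, so $\Theta(z)=z\phi_n(z)/\phi_n^*(z)$ is a Blaschke product of degree $N$. We use two known facts. The first is the Bernstein--Szeg\H{o} identity \cite[Section 1.7]{sim}:
\begin{equation}\label{bs}
\int|Q|^2|\phi_n|^{-2}dm=\int|Q|^2w\,dm,\qquad \deg Q\le n .
\end{equation}
The second is Khrushchev's formula \cite[Theorem 3]{kh}: there is an analytic $f:\D\to\D$, the $n$-th Schur iterate, such that
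\[
F(z):=\int\frac{\xi+z}{\xi-z}\,|\phi_n|^2w\,dm(\xi)=\frac{1+\Theta(z)f(z)}{1-\Theta(z)f(z)} .
\]
Note that $\re F>0$, $F(0)=1$, and $F\in H^1$ by the M.~Riesz theorem. The quantity we will estimate is
\[
\rho(z)=\left|\frac{f(z)-\overline{\Theta(z)}}{1-\Theta(z)f(z)}\right|<1 .
\]
It does not change when $w$ is multiplied by a constant.

\begin{lemma}\label{l1}
Let $0<r<1$. For $z\in\D$ and $\xi\in\T$, we have $|\arg F(z)|\le\arcsin\rho(z)$ and
\begin{equation}\label{pt}
|\phi_n(\xi)|^2\le r^{-n}\re F(r\xi)\exp\bigl(-\av{\log w}_{r\xi}\bigr).
\end{equation}
If $\rho(z)\le\sin\gamma$ for $|z|=r$, where $0<\gamma<\pi/2$, then
\begin{equation}\label{kol}
\int|F(r\xi)|^{p/2}dm(\xi)\le\frac1{\cos(p\gamma/2)},\qquad 0<p<\pi/\gamma .
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from
\[
\cos\arg F=\frac{1-|\Theta f|^2}{|1-\Theta f||1+\Theta f|}\ge\frac{1-|\Theta f|}{|1-\Theta f|}\ge\frac{\sqrt{(1-|\Theta|^2)(1-|f|^2)}}{|1-\Theta f|}=\sqrt{1-\rho^2}.
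\]
The mean value property of $\re F^{p/2}$ then gives \eqref{kol}. Since $|1-ar\xi|^2\ge r|1-a\xi|^2$ for $|a|\le1$, factoring $\phi_n^*$ gives $|\phi_n(\xi)|^2\le r^{-n}|\phi_n^*(r\xi)|^2$. Now \eqref{pt} follows from Jensen's inequality:
\[
\log|\phi_n^*(z)|^2+\av{\log w}_z=\av{\log(|\phi_n|^2w)}_z\le\log\re F(z).\qedhere
\]
\end{proof}

In the next three lemmas, $z\in\D$ is fixed and $\rho=\rho(z)$. Put
\[
b=\Theta(z),\qquad \Theta_z=\frac{\Theta-b}{1-\bar b\Theta},\qquad \psi(\xi)=\frac{\phi_n^*(\xi)-\bar b\,\xi\phi_n(\xi)}{\sqrt{1-|b|^2}} .
\]
The Blaschke product $\Theta_z$ vanishes at $z$, so it maps the measure $m_z$ to $m$. Let $\A$ be the conditional expectation given $\Theta_z$ on the probability space $(\T,m_z)$, also known as the Aleksandrov operator. It is defined by
\[
\int h\cdot\A g\,dm=\av{h(\Theta_z)\,g}_z,\qquad h\in C(\T).
\]
We call a polynomial $q\ne0$ {\it admissible} if $q(\xi)=(1-\bar z\xi)Q(\xi)$ with $\deg Q\le n$. The basic example is $q=1-\bar z^N\xi^N$.

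\begin{lemma}\label{l2}
Let $U=\A(w|\psi|^2)$. There is $\tau_0\in\T$ such that
\begin{equation}\label{mom}
\int U\,dm=\av{w|\psi|^2}_z=1,\qquad \int\tau U(\tau)\,dm=\av{\Theta_zw|\psi|^2}_z=\rho\tau_0 .
\end{equation}
If $q$ is admissible and $\omega=w|q|^2$, then
\begin{equation}\label{key}
(\A\sqrt\omega)^2\le\av\omega_z\,U\qquad\text{a.e. on }\T.
\end{equation}
\end{lemma}
\begin{proof}
Let $f_z=(f-\bar b)/(1-bf)$, so that $|f_z(z)|=\rho$. A direct calculation gives
\[
1-\Theta_zf_z=\frac{(1-|b|^2)(1-\Theta f)}{(1-\bar b\Theta)(1-bf)},\qquad 1-|f_z|^2=\frac{(1-|b|^2)(1-|f|^2)}{|1-bf|^2}.
\]
Since $(1-\Theta f)^{-1}=(F+1)/2$, the function $G=(1-\Theta_zf_z)^{-1}$ belongs to $H^1$. Also, $G(z)=1$. On $\T$, we have $w|\phi_n|^2=\re F$ and $|\psi|^2=|\phi_n|^2/P_b(\Theta)$. Hence
\[
w|\psi|^2=\frac{1-|f_z|^2}{|1-\Theta_zf_z|^2}=G+\overline{\Theta_zf_zG},\qquad \Theta_zw|\psi|^2=\Theta_zG+\overline{f_zG}.
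\]
Integration against $m_z$ proves \eqref{mom}.

Let $q=(1-\bar z\xi)Q$. For $k\ge1$, the function
\[
|Q|^2|\phi_n|^{-2}\Theta^k=\xi\, Q\cdot(\xi^n\overline Q)\,(\phi_n^*)^{-2}\,\Theta^{k-1}
\]
extends analytically to $\overline\D$ and vanishes at $0$, so its integral is zero. Together with \eqref{bs} and conjugation, this shows that
\[
\int|Q|^2|\phi_n|^{-2}h(\Theta)\,dm=\int|Q|^2w\,dm\int h\,dm,\qquad h\in C(\T).
\]
Replace $h(\tau)$ by $P_b(\tau)h\bigl(\frac{\tau-b}{1-\bar b\tau}\bigr)$, which has the same integral, and use $|q|^2P_z=(1-|z|^2)|Q|^2$. The result is
\[
\av{h(\Theta_z)|q/\psi|^2}_z=\av\omega_z\int h\,dm .
\]
Thus $\A(|q/\psi|^2)$ is the constant $\av\omega_z$. Since $\sqrt\omega=\sqrt w|\psi|\cdot|q/\psi|$, the Cauchy--Schwarz inequality for $\A$ gives \eqref{key}.
\end{proof}

\begin{lemma}\label{l3}
If $q$ is admissible and $\omega=w|q|^2$, then
\begin{align}
1-\rho^2&\ge\frac{\exp\av{\log\omega}_z}{\av\omega_z},\label{in1}\\
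\sqrt{1-\rho^2}&\gtrsim\frac{\av\omega_z^2}{\av{\omega^2}_z}.\label{in2}
\end{align}
In particular,
\begin{equation}\label{in3}
1-\rho^2\ge(1-|z|^N)^2\,\frac{\exp\av{\log w}_z}{\av w_z}\ge\frac{(1-|z|^N)^2}{\av w_z\av{w^{-1}}_z}.
\end{equation}
\end{lemma}
\begin{proof}
Scale $q$ so that $\av\omega_z=1$. By \eqref{mom}, \eqref{key}, and Jensen's inequality for $m$ and for $\A$,
\[
1-\rho^2=\int U|1-\rho\bar\tau_0\tau|^2dm\ge\exp\int\log U\,dm\ge\exp\int\A(\log\omega)\,dm=\exp\av{\log\omega}_z .
\]
This is \eqref{in1}.

Next, let $R=2\av{\omega^2}_z\ge2$ and $Y=\A(\min(\omega,R))$. The integral of $\omega\,dm_z$ over $\{\omega>R\}$ is at most $1/2$, so $\int Y\,dm\ge1/2$. We also have $Y\le R$ and $Y\le\sqrt R\,\A\sqrt\omega\le\sqrt{RU}$. If $I$ is the arc centered at $\tau_0$ with $m(I)=1/(4R)$, then
\[
\frac14\le\int_{\T\setminus I}Y\,dm\le\Bigl(R\int U|\tau-\tau_0|^2dm\int_{\T\setminus I}\frac{dm}{|\tau-\tau_0|^2}\Bigr)^{1/2}\lesssim R\sqrt{1-\rho}.
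\]
This proves \eqref{in2}.

For \eqref{in3}, apply \eqref{in1} to $q=1-\bar z^N\xi^N$. Here $\exp\av{\log|q|}_z=1-|z|^{2N}$ and $|q|\le1+|z|^N$.
\end{proof}

For bounded weights, \eqref{key} turns into an equality at the extremal weight. This yields the exact constant.

\begin{lemma}\label{l4}
Let $q=1-\bar z^N\xi^N$ and $T>1$. If $1\le w|q|^2\le T$, then $\rho\le\sin\gamma_T$.
\end{lemma}
\begin{proof}
The weights with $1\le w|q|^2\le T$ form a convex weak-star compact subset of $L^\infty$. The polynomials $\psi$ and $\psi^*:=\xi^N\overline\psi=\Theta_z\psi$ depend smoothly on finitely many moments of $w$. Therefore $\rho=|\av{w\psi^*\overline\psi}_z|$ attains its maximum on this set, and we may assume that $w$ is a maximizer.

Take another weight $\widetilde w$ from the set. Put $w_\epsilon=w+\epsilon(\widetilde w-w)$ for small $\epsilon>0$, and mark the corresponding objects by the index $\epsilon$. Since $\psi(z)=\sqrt{1-|b|^2}\,\phi_n^*(z)\neq0$, we can define $\Psi=\psi/\psi(z)$ and $\Psi^*=\xi^N\overline\Psi$. Then $\Psi(z)=1$ and $\Psi^*(z)=0$.

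The differences $\Psi_\epsilon-\Psi$ and $\Psi_\epsilon^*-\Psi^*$ are $O(\epsilon)$, are reversals of each other, and vanish at $z$. So each of them has the form $(\xi-z)(1-\bar z\xi)Q$ with $\deg Q\le n-1$. On $\T$,
\[
(\xi-z)(1-\bar z\xi)P_z(\xi)=(1-|z|^2)\xi .
\]
Being linear combinations of $\phi_n^*$ and $\xi\phi_n$, the polynomials $\Psi,\Psi^*$ are orthogonal to $\xi,\dots,\xi^n$ in $L^2_w$. Hence both differences are orthogonal to $\Psi$ and $\Psi^*$ in $L^2(w\,dm_z)$. By \eqref{mom},
\begin{align*}
\rho_\epsilon=\frac{|\av{w_\epsilon\Psi_\epsilon^*\overline{\Psi_\epsilon}}_z|}{\av{w_\epsilon|\Psi_\epsilon|^2}_z}
&=\frac{|\av{w_\epsilon\Theta_z|\psi|^2}_z|}{\av{w_\epsilon|\psi|^2}_z}+O(\epsilon^2)\\
&\ge\rho+\epsilon\,\bigl\langle(\widetilde w-w)|\psi|^2\bigl(\re(\bar\tau_0\Theta_z)-\rho\bigr)\bigr\rangle_z+O(\epsilon^2).
\end{align*}
The coefficient of $\epsilon$ must be nonpositive for every $\widetilde w$. The equality $\re(\bar\tau_0\Theta_z)=\rho$ holds at finitely many points of $\T$ only. It follows that $w|q|^2=W(\Theta_z)$ a.e., where $W(\tau)=T$ if $\re(\bar\tau_0\tau)>\rho$, and $W(\tau)=1$ otherwise.

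Now \eqref{key} reads $W\le U\int W\,dm$. The two sides have equal integrals, so they coincide, and \eqref{mom} gives $\int W\,(\re(\bar\tau_0\tau)-\rho)\,dm=0$. With $\rho=\sin\gamma$, this means
\begin{equation}\label{two}
(T-1)\bigl(\cos\gamma-(\pi/2-\gamma)\sin\gamma\bigr)=\pi\sin\gamma,
\end{equation}
which is equation \eqref{gam}.
\end{proof}

The next two lemmas supply all our examples. In both, $W$ is a weight such that
\begin{equation}\label{W}
W,W^{-1}\in L^\infty,\qquad \Bigl|\int\tau W(\tau)\,dm\Bigr|=a\int W\,dm,\qquad a=\sin\pi\alpha,\quad 0<\alpha<\frac12 .
\end{equation}

\begin{lemma}\label{l5}
For every $n\ge2$ there is a finite Blaschke product $B$, vanishing at $0$ to order greater than $n/2$, such that the weight $w=W\circ B$ satisfies
\[
\|\Phi_n\|_\infty\ge c(W)n^\alpha,\qquad \int|\Phi_n|^{1/\alpha}dm\ge c(W)\log\lfloor n/2\rfloor .
\]
\end{lemma}
\begin{proof}
After scaling and rotating $W$, we have $\widehat W(0)=1$ and $\widehat W(1)=-a$. Let $d=\lfloor n/2\rfloor$, and take $h_j$, $\mathcal H_d$, and $x=(I-a\mathcal H_d)^{-1}e_0$ from Lemma \ref{hil}. Reversing the order of the rows of $\mathcal H_d$ gives the lower triangular Toeplitz matrix with first column $(h_{d-1},\dots,h_0)$. This matrix is a contraction. By the Carath\'eodory--Schur theorem \cite{schur}, its first column therefore consists of the first $d$ Taylor coefficients of a finite Blaschke product. Multiplying that product by $z^{n-d+1}$, we obtain
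\[
B(z)=\sum_{j=0}^{d-1}h_jz^{n-j}+O(z^{n+1}).
\]
We have $w=\sum_k\widehat W(k)B^k$ in $L^2$, and $B^2=O(z^{n+1})$. Hence
\[
\widehat w(0)=1,\qquad \widehat w(\pm l)=0\quad(1\le l\le n-d),\qquad \widehat w(\pm(n-j))=-ah_j\quad(0\le j<d).
\]
Put $Q(z)=\sum_{j<d}x_j(z^j+z^{n-j})$. Then $\widehat{wQ}(j)=0$ for $d\le j\le n-d$, while
\[
\widehat{wQ}(j)=\widehat{wQ}(n-j)=((I-a\mathcal H_d)x)_j=\delta_{j0},\qquad 0\le j<d .
\]
These $n+1$ conditions determine a polynomial of degree at most $n$ uniquely, so $Q=(\Phi_n+\Phi_n^*)/\|\Phi_n\|_{L^2_w}^2$. By \eqref{sz}, $|\Phi_n|\ge c(W)|Q|$ on $\T$.

Lemma \ref{hil} gives $Q(1)\ge c(\alpha)d^\alpha$, which proves the first bound. With $k=\lfloor(1-r)^{-1}\rfloor$, it also gives $Q(r)\ge c(\alpha)(1-r)^{-\alpha}$ for $0\le r\le1-1/d$. The second bound now follows from the Fej\'er--Riesz inequality $\int_0^1|Q(r)|^pdr\le\pi\|Q\|_p^p$ with $p=1/\alpha$.
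\end{proof}

\begin{lemma}\label{l6}
There is a weight $w$ such that
\begin{equation}\label{glue}
\inf W\le w\le\sup W,\qquad \|w^{-1}\|_{BMO}\lesssim\|W^{-1}\|_{BMO},\qquad [w]_{A_2}\lesssim\sup_{z\in\D}\av W_z\av{W^{-1}}_z,
\end{equation}
while $\sup_n\|\Phi_n\|_{1/\alpha}=\infty$, and $\|\Phi_n\|_\infty\ge n^\alpha/\log n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Let $V=W^{-1}$ and $M=\int V\,dm$. Fix $\epsilon>0$ with $\epsilon\sup V\le\min(\|V\|_{BMO},\frac12\inf V)$. Choose arcs $I_k$, $k\ge1$, such that the arcs $3I_k$ are disjoint. Choose continuous functions $0\le\chi_k\le1$ supported in $2I_k$ and equal to $1$ on $I_k$. Let $n_k>2/m(I_k)$ be so large that $\chi_k$ varies by at most $\epsilon$ on arcs of measure $1/n_k$. Let $B_k$ be the Blaschke product of Lemma \ref{l5} for $n=n_k$, composed with a rotation of the variable. Define
\[
w^{-1}=M+\sum_k\chi_k\,(V\circ B_k-M).
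\]
The first claim in \eqref{glue} is clear. Since $w=W\circ B_k$ on $I_k$, Lemma \ref{loc} gives
\[
|\Phi_{n_k}(\xi,w)|\ge c(W)m(I_k)\,|\Phi_{n_k}(\xi,W\circ B_k)|,\qquad \xi\in\tfrac12I_k .
\]
For odd $k$, choose the rotation so that $|\Phi_{n_k}(\xi,W\circ B_k)|$ is maximal at the center of $I_k$. For even $k$, choose it so that $\frac12I_k$ carries at least the fraction $m(I_k)/2$ of $\int|\Phi_{n_k}(\xi,W\circ B_k)|^{1/\alpha}dm$. If $n_k$ grows fast enough, both claims about $\Phi_n$ follow from Lemma \ref{l5}.

It remains to estimate the means over an arc $J$. Let $z_J$ be its center multiplied by $1-m(J)$. For $h\ge0$,
\begin{equation}\label{sub}
\av{h\circ B_k}_J\lesssim\av{h\circ B_k}_{z_J}=\av h_{B_k(z_J)}.
\end{equation}
If $m(J)\ge1/n_k$, then $|B_k(z_J)|\le e^{-1/2}$, and the right side is $\lesssim\int h\,dm$.

Suppose first that $m(J)\ge1/n_k$ whenever $J$ meets $2I_k$. Apply the last remark to the arcs $2I_k$ contained in $J$, and to $J$ itself for the at most two remaining indices. This gives
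\[
\sum_k\av{\chi_k\cdot h\circ B_k}_J\lesssim\int h\,dm .
\]
By convexity, $w\le M^{-1}+\sum_k\chi_k\cdot W\circ B_k$, and $M^{-1}\le\int W\,dm$. Taking $h=|V-M|$, $h=V$, and $h=W$, we get
\[
\av{|w^{-1}-M|}_J\lesssim\|V\|_{BMO},\qquad \av w_J\av{w^{-1}}_J\lesssim\av W_0\av V_0 .
\]

Otherwise, $J\subset3I_k$ and $m(J)<1/n_k$ for some $k$. On $J$, the function $w^{-1}$ differs by at most $\epsilon\sup V$ from $v=(1-\lambda)M+\lambda V\circ B_k$, where $\lambda\in[0,1]$ is a constant. By \eqref{sub} with $h=|V-\av V_{B_k(z_J)}|$ and by \eqref{jn}, the mean oscillation of $w^{-1}$ on $J$ is $\lesssim\|V\|_{BMO}$. Moreover, $w^{-1}\sim v$ on $J$, and $v$ dominates each of its two summands. Therefore
\[
\av w_J\av{w^{-1}}_J\lesssim\av{v^{-1}}_J\av v_J\le1+\av{W\circ B_k}_J\av{V\circ B_k}_J .
\]
Another application of \eqref{sub} finishes the proof.
\end{proof}

We now prove the theorems, starting with bounded weights.

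\begin{proof}[Proof of Theorem \ref{th3}]
Here the constants may depend on $T$. Let $W(e^{i\theta})$ equal $T$ when $\cos\theta>\sin\gamma_T$, and $1$ otherwise. By \eqref{two}, it satisfies \eqref{W} with $\alpha=1/p_T$. Lemmas \ref{l5} and \ref{l6} give the lower bound for $M_n(T)$ and the last claim of the theorem.

Let $1\le w\le T$. Lemma \ref{l4} applies to a constant multiple of $w$, with $T$ replaced by $T(1+|z|^N)^2(1-|z|^N)^{-2}$. The function $T\mapsto\gamma_T$ is smooth and bounded. So, by Lemma \ref{l1}, the function $H=F^{p_T/2}$ satisfies
\begin{equation}\label{argH}
H(0)=1,\qquad |\arg H(z)|\le\pi/2+C|z|^N,\qquad z\in\D .
\end{equation}
Since $\re F>0$, the Schwarz--Pick lemma gives
\begin{equation}\label{sp}
\Bigl|\frac{F'(z)}{F(z)}\Bigr|\le\frac2{1-|z|^2},\qquad \Bigl|\frac{F(z')}{F(z)}\Bigr|\le4+\frac{4|z-z'|^2}{(1-|z|^2)(1-|z'|^2)} .
\end{equation}
For a parameter $L\ge1$, define
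\[
\sigma(\zeta)=\zeta\exp\Bigl(-\frac LN-\sqrt{\frac{1-\zeta}N}\Bigr),\quad \zeta\in\D,\qquad r=\sigma\Bigl(1-\frac1N\Bigr).
\]
Then $r^N\ge e^{-L-1}/4$. With $y=\sqrt{N|1-\zeta|}$, we have
\[
|\sigma(\zeta)|^N\le e^{-L-y/\sqrt2},\qquad 1-|\sigma(\zeta)|\gtrsim1/N,\qquad |\sigma(\zeta)-r|\le(y^2+y+2)/N .
\]

Fix $\lambda>0$. Let $\xi_j=e^{2\pi ij/N}$, and let $\mathcal J$ be the set of $j\in\{1,\dots,N\}$ with $|H(r\xi_j)|>4\lambda$. For $j\in\mathcal J$, \eqref{argH} and \eqref{sp} imply
\[
\re\frac{\lambda}{H(\xi_j\sigma(\zeta))}\ge-C(1+y)^{2p_T}e^{-L-y/\sqrt2},
\]
where $C$ does not depend on $L$. We fix $L=L(T)$ so that the right side exceeds $-1$ for all $y\ge0$.

Let $\Omega$ be the component of $\{z\in\D:\re(\lambda/H(z))>-1\}$ containing $0$, and let $g_\Omega$ be its Green function. For $j\in\mathcal J$, the function $\xi_j\sigma$ maps $\D$ into $\Omega$. By Lindel\"of's principle,
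\begin{equation}\label{green}
g_\Omega(0,r\xi_j)\ge g_\D(0,1-1/N)\ge1/N .
\end{equation}
The function $h=\re\,(1+\lambda/H)^{-1}$ is positive and harmonic in $\Omega$. Let $D_j=\{|z-r\xi_j|\le cr/N\}$, $j\in\mathcal J$, with $c$ small. By \eqref{sp}, $|H|>2\lambda$ on $D_j$. Thus $D_j\subset\Omega$, and $h\ge2/3$ on $D_j$. On the boundaries of these discs,
\[
\sum_{j\in\mathcal J}g_\Omega(z,r\xi_j)\le\sum_{j=1}^Ng_\D(z,r\xi_j)=\log\Bigl|\frac{1-r^Nz^N}{z^N-r^N}\Bigr|\le C .
\]
By the maximum principle, the sum on the left is at most $Ch$ in $\Omega\setminus\bigcup D_j$. Evaluating at $0$ and using \eqref{green}, we obtain
\[
\#\mathcal J\le CN/(1+\lambda).
\]
By \eqref{sz}, \eqref{pt}, and \eqref{sp}, we have $|\Phi_n(\xi)|^{p_T}\le C|H(r\xi_j)|$ whenever $|\xi-\xi_j|\le2\pi/N$. This proves \eqref{weak}. The set $\mathcal J$ is empty for $\lambda=CN$, so $\|\Phi_n\|_\infty\le Cn^{1/p_T}$. Finally, $\Phi_n^*\to\Pi$ in measure by \eqref{sz}, and \eqref{weak} upgrades this to convergence in $L^p$ for $p<p_T$.
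\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We will find $\eta\in(0,1/2]$ and $\gamma\in(0,\pi/2)$, depending only on $st$, such that
\begin{equation}\label{goal}
\cot\gamma\gtrsim\kappa,\qquad \rho(z)\le\sin\gamma\quad\text{for }|z|^N=\eta .
\end{equation}
Let us first see that this implies \eqref{pos}. Normalize $\|w\|_1=1$, so that $|\Phi_n|\le|\phi_n|$, and let $r^N=\eta$. The last factor in \eqref{pt} is at most $\av{w^{-1}}_{r\xi}$. By Lemma \ref{bmo}, its norm in $L^k$ is at most $C(k,st)$ for every $k<\infty$. Thus \eqref{kol} and H\"older's inequality give $\|\Phi_n\|_p\le C(p,st)$ for all $p<\pi/\gamma$. Since $\Phi_n^*\to\Pi$ in measure, we get convergence in $L^p$ in the same range. By \eqref{cot}, this range contains $p_0$ if $C_1$ is small. The last bound in \eqref{pos} follows from Nikolskii's inequality $\|\Phi_n\|_\infty\lesssim n^{1/p_0}\|\Phi_n\|_{p_0}$.\smallskip

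{\bf 1. The case $st\le2$.} Take $\eta=st/4$. By \eqref{in3} and Lemma \ref{bmo},
\[
\frac{\rho^2}{1-\rho^2}\le\frac{1+Cst}{(1-\eta)^2}-1\lesssim st ,
\]
which gives \eqref{goal}.\smallskip

{\bf 2. The case $st>2$.} Take $\eta=1/2$ and $q=1-\bar z^N\xi^N$, so that $|q|\sim1$. Put $\mu=\av w_z$ and $M=\av{w^{-1}}_z$. From \eqref{in3}, \eqref{in2}, and Lemma \ref{bmo}, we get
\begin{equation}\label{both}
1-\rho^2\gtrsim\frac1{\mu M},\qquad 1-\rho^2\gtrsim\Bigl(\frac\mu{\mu+t}\Bigr)^2 .
\end{equation}
If $\mu\ge t$, use the second bound. If $\mu<t$, multiply it by the square of the first. In both cases,
\begin{equation}\label{tM}
\sqrt{1-\rho^2}\gtrsim\min\bigl(1,(tM)^{-1/3}\bigr).
\end{equation}

Now scale $w$ so that $s=1$ and $t>2$, and let $C_0$ be a large absolute constant. If $M\le C_0\log t$, then \eqref{tM} is the required estimate. Suppose that $M>C_0\log t$. Inequality \eqref{jn} for $w^{-1}$ gives $m_z\{w>2/M\}\le Ce^{-2cM}$. By the Cauchy--Schwarz inequality and Lemma \ref{bmo},
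\[
\mu\le\frac2M+C\av{w^2}_z^{1/2}e^{-cM}\le\frac2M+C(\mu+t)e^{-cM}\le\frac3M+\frac\mu2 .
\]
So $\mu M\le6$, and $1-\rho^2\gtrsim1$ by \eqref{both}. This proves \eqref{goal}.\smallskip

{\bf 3. Sharpness.} The weight of Lemma \ref{l6} satisfies \eqref{neg} for every $p_1>1/\alpha$. By scaling, it suffices to choose $W$ so that this weight has $\|w\|_{BMO}\|w^{-1}\|_{BMO}\le st$, and $1/\alpha-2\lesssim\kappa$.

If $st$ is bounded by an absolute constant, take the two-valued $W$ from the previous proof with $T=1+\sqrt{st}$. Both BMO norms are then at most $T-1$, and $p_T-2\lesssim\kappa$ by \eqref{pT}.

If $st$ is large, put
\begin{equation}\label{logex}
W(e^{i\theta})=\frac1{1+u\log^+(|\theta|/\delta)},\quad|\theta|\le\pi,\qquad u=c\,st,\qquad \delta=(u\log u)^{-1/3}.
\end{equation}
Since $\|W^{-1}\|_{BMO}\lesssim u$, \eqref{glue} gives $w\le1$ and $\|w^{-1}\|_{BMO}\le st$, provided that $c$ is small. We have $\int W\,dm\gtrsim\delta$. Splitting the integral at $|\theta|=2\delta$ and $|\theta|=\sqrt\delta$, we find
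\[
\int(1-\cos\theta)W\,dm\lesssim\delta^3+\frac{\delta^{3/2}}u+\frac1{u\log(1/\delta)}\lesssim\delta^3 .
\]
Hence $1-\sin\pi\alpha\lesssim\delta^2$, and \eqref{cot} gives $1/\alpha-2\lesssim\delta\sim\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The function $1/x$ is $1$-Lipschitz on $[1,\infty)$. Thus $w\ge1$ implies $\|w^{-1}\|_{BMO}\le2t$, and $w\le1$ implies $\|w\|_{BMO}\le\min(1,2s)$. Theorem \ref{th1} now gives \eqref{pos} in all cases except $w\ge1$, $t>2$. In that case, \eqref{tM} holds with $M\le1$. This is \eqref{goal} with $\kappa=t^{-1/3}$, and \eqref{pos} follows as before.

For sharpness, let $w_T$ be the weight of Lemma \ref{l6} built from the two-valued $W$. In the first class, take $w_T$ with $T=1+t$ and use \eqref{pT}. In the second class, take $w_T/T$ with $T=1+s$ if $s$ is bounded by an absolute constant. For large $s$, use \eqref{logex} with $u=cs$.
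\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $[w]_{A_{l+1}}\le t$, where $l\ge1$ is an integer. Recall that $g=\log w\in{\rm BMO}$ and $w\in L^{1+\epsilon}$ \cite[Chapter V]{stein}. Put $r=1-L/N$, where $L\ge2$ does not depend on $n$, and let $n$ be large. Split $\T$ into $N$ equal arcs $J$. Since $\av w_{2^jJ}\ge2^{-j}\av w_J$,
\begin{equation}\label{ap}
\av{w^{-1/l}}_{2^jJ}\le2^j\bigl(t/\av w_J\bigr)^{1/l},\qquad j\ge0 .
\end{equation}

{\bf 1. Reduction to a bound for $\rho$.} Suppose that $w^{-\nu}\in L^1$ for some $\nu>0$, and that $\rho(z)\le\sin\gamma$ for $|z|=r$ and all large $n$. We claim that
\begin{equation}\label{red}
\sup_n\|\phi_n\|_{L^p_w}<\infty\qquad\text{for}\quad p=2+\frac{2\nu\cot\gamma}{2+2\nu+\cot\gamma}.
\end{equation}
In this step, the constants may depend on everything except $n$ and $J$. For $\xi\in J$, Jensen's inequality and \eqref{ap} give
\[
\exp(-\av g_{r\xi})\le\av{w^{-1/(2l)}}_{r\xi}^{2l}\le C\Bigl(\sum_{j\ge0}2^{-j}\av{w^{-1/l}}_{2^jJ}^{1/2}\Bigr)^{2l}\le\frac C{\av w_J}.
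\]
By Harnack's inequality, $\re F(r\xi)$ varies by a bounded factor on $J$. Hence \eqref{pt} yields
\[
\int|\phi_n|^pw\,dm\le C\sum_J\av w_J^{1-p/2}\int_J|F(r\xi)|^{p/2}dm .
\]
Let $p_*=2+\cot\gamma$, and note that $(p/2-1)p_*/(p_*-p)=\nu$. By H\"older's inequality and $\av w_J^{-\nu}\le\av{w^{-\nu}}_J$, the right side is at most
\[
C\Bigl(\int|F(r\xi)|^{p_*/2}dm\Bigr)^{p/p_*}\Bigl(\int w^{-\nu}dm\Bigr)^{1-p/p_*}.
\]
Now \eqref{red} follows from \eqref{kol} and \eqref{cot}.\smallskip

{\bf 2. The bound for $\rho$.} Let $K\ge0$ be a Jackson kernel of degree at most $N/(2l)$. It is even, $\int K\,dm=1$, and $K(e^{i\theta})\le C(l)N(1+N|\theta|)^{-4}$ for $|\theta|\le\pi$. By the Fej\'er--Riesz factorization, $(K*w^{-1/l})^l=|q_0|^2$ for a polynomial $q_0$ of degree at most $N/2$. For $|z|=r$, the polynomial
\[
q=(1-\bar z^k\xi^k)\,q_0,\qquad k=\lceil N/2\rceil,
\]
is admissible, and $|q|\sim|q_0|$ on $\T$. Let $\omega=w|q|^2$. On each $J$, \eqref{ap} gives
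\[
|q_0|^2\le C(l)\Bigl(\sum_{j\ge0}2^{-3j}\av{w^{-1/l}}_{2^jJ}\Bigr)^l\le\frac{C(l)t}{\av w_J}.
\]
Since $\max_JP_z\lesssim\min_JP_z$, we get $\av\omega_z\le C(l)t$.

By Jensen's inequality, $\log\omega\ge g-K*g-C$. We also have
\[
\Bigl|\frac{P_z(\xi e^{i\theta})}{P_z(\xi)}-1\Bigr|\le\frac{2|\theta|}{1-r}+\frac{\theta^2}{(1-r)^2},
\]
so $|P_z-K*P_z|\le C(l)L^{-1}P_z$. By \eqref{jn},
\[
|\av{g-K*g}_z|=\Bigl|\int(g-\av g_z)(P_z-K*P_z)\,dm\Bigr|\le\frac{C(l)}L\|g\|_{BMO}\le1
\]
if $L$ is large enough. Thus \eqref{in1} gives $1-\rho^2\ge c(l)/t$.

Applying \eqref{red} with $\nu=1/l$, we find that $\{\phi_n\}$ is bounded in $L^p_w$ for $p=2+c(l)t^{-1/2}$. By \eqref{sz}, Fatou's lemma, and interpolation, $\phi_n^*\to S$ in $L^{\tilde p}_w$ for every $\tilde p\in[2,p)$. This proves the first claim. For $l=1$, we also get $p_{\rm cr}(t)-2\gtrsim t^{-1/2}$.\smallskip

{\bf 3. The case of $l=1$ and $t$ close to $1$.} The product $\av w_I\av{w^{-1}}_I$ is the mean of $\cosh(g(\xi)-g(\xi'))$ over $I\times I$. It is therefore at least $1+\av{|g-\av g_I|^2}_I$, and so $\|g\|_{BMO}\le\sqrt{t-1}$. By \eqref{jn} and the inequality $e^x\le1+x+x^2e^{|x|}$,
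\[
\av w_z\exp(-\av g_z)\le1+C(t-1),\qquad w^{-\nu}\in L^1\quad\text{for }\nu=c(t-1)^{-1/2}.
\]
If $e^{-L}\le t-1$, then \eqref{in3} gives $\rho^2\lesssim t-1$ for $|z|=r$. Now \eqref{red} shows that $p_{\rm cr}(t)-2\gtrsim(t-1)^{-1/2}$.\smallskip

{\bf 4. Sharpness.} The weights of Lemma \ref{l6} are bounded above and below, so their $L^p_w$ and $L^p$ norms are equivalent. If $t$ is bounded by an absolute constant, take $w_T$ with $T=1+\sqrt{t-1}$. Then $[w_T]_{A_2}\le1+(T-1)^2=t$, and \eqref{pT} applies.

For large $t$, take $W=P_a$ with $0<a<1$. It satisfies \eqref{W} with the same $a$, and
\[
\av W_z\av{W^{-1}}_z=\frac{1-a^2|z|^2}{|1-az|^2}\cdot\frac{|1-az|^2+a^2(1-|z|^2)}{1-a^2}\le\frac5{1-a^2}.
\]
For $1-a^2=C/t$, Lemma \ref{l6} gives $[w]_{A_2}\le t$. Hence $p_{\rm cr}(t)\le1/\alpha\le2+Ct^{-1/2}$ by \eqref{cot}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{entr}]
By Theorem \ref{th4}, the functions $|\phi_n|^2\log|\phi_n|$ are uniformly integrable with respect to $w\,dm$ and converge in measure to $|S|^2\log|S|$. Vitali's theorem and the identity $|S|^2w=1$ give the claim.
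\end{proof}

\section{Appendix}

Composition with an automorphism of $\D$ changes the BMO norm by at most an absolute factor. Consequently, the John--Nirenberg inequality holds in the form
\begin{equation}\label{jn}
m_z\{|g-\av g_z|>\lambda\}\le C\exp\bigl(-c\lambda/\|g\|_{BMO}\bigr),\qquad z\in\D,\quad\lambda>0 .
\end{equation}
For both facts, see \cite[Chapter VI]{gar}.

\begin{lemma}\label{bmo}
Let $w\ge0$, $\|w\|_{BMO}\le t$, and $\|w^{-1}\|_{BMO}\le s$. Then, for $z\in\D$,
\[
\av w_z\av{w^{-1}}_z\le1+Cst,\qquad \av{w^2}_z\lesssim\av w_z(\av w_z+t).
\]
If $\|w\|_1=1$, then $\|w^{-1}\|_k\le3+C(k)st$ for $1\le k<\infty$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{jn} and the Cauchy--Schwarz inequality, because
\[
\av w_z\av{w^{-1}}_z-1=-\bigl\langle(w-\av w_z)(w^{-1}-\av{w^{-1}}_z)\bigr\rangle_z .
\]
For the second bound, we may assume that $z=0$. Put $\mu=\int w\,dm$ and $\lambda=\mu+t$, and let $I_j$ be the maximal dyadic arcs with $\av w_{I_j}>\lambda$. Then $\av w_{I_j}\le2\lambda$, $\sum m(I_j)\le\mu/\lambda$, and $w\le\lambda$ a.e. outside these arcs. Thus
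\[
\int w^2dm\le\lambda\mu+\sum_jm(I_j)(4\lambda^2+Ct^2)\lesssim\lambda\mu .
\]
Finally, let $\|w\|_1=1$ and $\Omega=\{w<1/2\}$. Then $m(\Omega)^{1/(2k)}\le2\|w-1\|_{2k}\le C(k)t$, and
\[
\|w^{-1}\|_k\le2+\av{w^{-1}}_0+\|w^{-1}-\av{w^{-1}}_0\|_{2k}\,m(\Omega)^{1/(2k)}\le3+C(k)st .\qedhere
\]
\end{proof}

The next lemma uses a classical eigenvector of the Hilbert matrix; compare \cite{ros}.

\begin{lemma}\label{hil}
Let $0<\alpha<1/2$, $a=\sin\pi\alpha$, and $h_j=\frac1{\pi(j+1-\alpha)}$. Let $\mathcal H_d$ be the matrix indexed by $0\le i,j<d$ whose entries are $h_{i+j}$ for $i+j<d$ and $0$ otherwise. Then $\|\mathcal H_d\|\le1$. If $e_0$ is the first basis vector, then $x=(I-a\mathcal H_d)^{-1}e_0$ has nonnegative entries, and
\[
\sum_{j<k}x_j\ge c(\alpha)k^\alpha,\qquad 1\le k\le d .
\]
\end{lemma}
\begin{proof}
Let $v_j=\frac{\Gamma(j+1-\alpha)}{\Gamma(1-\alpha)j!}\sim(j+1)^{-\alpha}$ be the Taylor coefficients of $(1-y)^{\alpha-1}$. Then
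\begin{equation}\label{eig}
\sum_{j\ge0}h_{i+j}v_j=\frac1\pi\int_0^1y^{i-\alpha}(1-y)^{\alpha-1}dy=\frac{v_i}{\sin\pi\alpha}.
\end{equation}
This also holds for $\alpha=1/2$. By Schur's test, the matrix with entries $\frac1{\pi(i+j+1/2)}$ is a contraction. It dominates $\mathcal H_d$ entrywise, so $\|\mathcal H_d\|\le1$.

The entries of $x=\sum_{l\ge0}a^l\mathcal H_d^le_0$ are nonnegative and nondecreasing in $d$. It therefore suffices to treat $k=d$. Let $v=(v_j)_{j<d}$. By \eqref{eig},
\[
((I-a\mathcal H_d)v)_i=a\sum_{j\ge d-i}h_{i+j}v_j\lesssim\sum_{j\ge0}\frac{(j+1)^{-\alpha}}{\max(d,j)}\le C(\alpha)d^{-\alpha}.
\]
Since $\mathcal H_d$ is symmetric,
\[
1=v_0=\sum_{i<d}x_i\,((I-a\mathcal H_d)v)_i\le C(\alpha)d^{-\alpha}\sum_{i<d}x_i .\qedhere
\]
\end{proof}

The last lemma is a form of the localization principle from \cite{adt,den}.

\begin{lemma}\label{loc}
Let $A^{-1}\le w_1,w_2\le A$, and let $w_1=w_2$ on an arc $I$. Then
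\[
|\Phi_n(\zeta,w_1)|\le C(A)m(I)^{-1}|\Phi_n(\zeta,w_2)|,\qquad \zeta\in\tfrac12I .
\]
\end{lemma}
\begin{proof}
Let $\mathcal K(\zeta,\xi)$ be the reproducing kernel of the polynomials of degree less than $n$ in $L^2_{w_2}$. By orthogonality,
\[
\Phi_n(\zeta,w_1)-\Phi_n(\zeta,w_2)=\int_{\T\setminus I}\mathcal K(\zeta,\xi)\Phi_n(\xi,w_1)(w_2-w_1)\,dm(\xi).
\]
The Christoffel--Darboux formula gives $|\mathcal K(\zeta,\xi)|\le2|\phi_n(\zeta,w_2)\phi_n(\xi,w_2)|/|\zeta-\xi|$, and $|\zeta-\xi|\gtrsim m(I)$ in the integral. The Cauchy--Schwarz inequality and \eqref{sz} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aad} M. Alexis, A. Aptekarev, S. Denisov, {\it Continuity of weighted operators, Muckenhoupt $A_p$ weights, and Steklov problem for orthogonal polynomials}, Int. Math. Res. Not. 2022, no. 8, 5935--5972.

\bibitem{adt} A. Aptekarev, S. Denisov, D. Tulyakov, {\it On a problem by Steklov}, J. Amer. Math. Soc. 29 (2016), 1117--1165.

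\bibitem{bd} R. Bessonov, S. Denisov, {\it Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials}, J. Funct. Anal. 280 (2021); arXiv:1911.11280.

\bibitem{den} S. Denisov, {\it The growth of polynomials orthogonal on the unit circle with respect to a weight $w$ that satisfies $w,w^{-1}\in L^\infty(\T)$}, Sb. Math. 209 (2018), 985--1018.

\bibitem{dr} S. Denisov, K. Rush, {\it Orthogonal polynomials on the circle for the weight $w$ satisfying conditions $w,w^{-1}\in{\rm BMO}$}, Constr. Approx. 46 (2017), 285--303.

\bibitem{gar} J. Garnett, {\it Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{kh} S. Khrushchev, {\it Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\T)$}, J. Approx. Theory 108 (2001), 161--248.

\bibitem{ros} M. Rosenblum, {\it On the Hilbert matrix. I}, Proc. Amer. Math. Soc. 9 (1958), 137--140.

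\bibitem{schur} I. Schur, {\it \"Uber Potenzreihen, die im Innern des Einheitskreises beschr\"ankt sind}, J. Reine Angew. Math. 147 (1917), 205--232.

\bibitem{sim} B. Simon, {\it Orthogonal Polynomials on the Unit Circle}, Amer. Math. Soc., 2005.

\bibitem{stein} E. Stein, {\it Harmonic Analysis}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
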